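\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand\bbR{\mathbb R}
\newcommand\bx{\boldsymbol x}
\newcommand\bn{\boldsymbol n}
\newcommand\be{\boldsymbol e}
\newcommand\bh{\boldsymbol h}
\newcommand\bj{\boldsymbol j}
\newcommand\bv{\boldsymbol v}
\newcommand\bw{\boldsymbol w}
\newcommand\by{\boldsymbol y}
\newcommand\bA{\boldsymbol A}
\newcommand\bJ{\boldsymbol J}
\newcommand\bE{{\bf E}}
\newcommand\bH{{\bf H}}
\newcommand\sgrad{\nabla_\Gamma}
\newcommand\sdiv{\operatorname{div}_\Gamma}
\newcommand\scurl{\operatorname{curl}_\Gamma}

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Single source integral equations and the topological obstruction
to low-frequency stability in electromagnetic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

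\begin{document}
\maketitle

\begin{abstract}
We present an integral equation for scattering from a homogeneous
penetrable body whose only unknown is one tangential vector field. It is
of the second kind and has no spurious resonances. For every passive
material it is uniformly invertible down to zero frequency, on surfaces
of any genus. Besides layer potentials and local operations, it uses one
projection, onto harmonic vector fields. We then prove that some global
operation of this kind is unavoidable. On every surface of positive genus,
a stably scaled formulation that generates Maxwell fields by composing a
fixed number of layer potentials and local operators has an inverse that
grows at least like $1/\omega$. This rate is attained.
\end{abstract}

\section{Introduction}

The field scattered by a homogeneous dielectric is determined by two
scalar functions on its surface, yet the robust integral equations for
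computing it have four, six or eight unknown functions. Formulations with
just one tangential vector field go back to Marx \cite{Marx} and Glisson
\cite{Glisson} and are known as {\em single source} equations. We are
concerned here with how robust such an equation can be made, and at what
price.

An {\em obstacle} will be a bounded open set $D\subset\bbR^3$ with
$C^\infty$ boundary $\Gamma$ and connected exterior
$D^+=\bbR^3\setminus\overline D$. We write $\bn$ for the normal pointing
into $D^+$ and $g$ for the sum of the genera of the components of
$\Gamma$, and we fix a H\"older exponent $\alpha\in(0,1)$. With the time
factor $e^{-i\omega t}$, $\omega\ge0$, the fields in $D$ satisfy
\begin{equation}\label{maxwell}
\nabla\times\bE=i\omega\mu\bH,\qquad
\nabla\times\bH=-i\omega\epsilon\bE,\qquad
\nabla\cdot\bE=\nabla\cdot\bH=0 .
\end{equation}
Units are chosen so that the scattered field $(\bE_0,\bH_0)$ satisfies
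\eqref{maxwell} in $D^+$ with $\epsilon=\mu=1$. The incoming field
$(\bE^{in},\bH^{in})\in C^{0,\alpha}(\overline D)$ satisfies these same
vacuum equations in $D$. On $\Gamma$ we require
\begin{equation}\label{interface}
\begin{aligned}
\bn\times(\bE_0+\bE^{in})&=\bn\times\bE, &\qquad
\bn\cdot(\bE_0+\bE^{in})&=\epsilon\,\bn\cdot\bE,\\
\bn\times(\bH_0+\bH^{in})&=\bn\times\bH, &
\bn\cdot(\bH_0+\bH^{in})&=\mu\,\bn\cdot\bH,
\end{aligned}
\end{equation}
and at infinity, with $\hat\bx=\bx/|\bx|$,
\begin{equation}\label{rad}
\bH_0\times\hat\bx-\bE_0=o(|\bx|^{-1})\quad(\omega\ne0),\qquad
|\bE_0|+|\bH_0|=O(|\bx|^{-2})\quad(\omega=0).
\end{equation}
The divergence conditions and the normal conditions are redundant unless
$\omega=0$.

\begin{definition}
The {\bf Maxwell transmission problem} asks for fields $(\bE,\bH)$ and
$(\bE_0,\bH_0)$, of class $C^{0,\alpha}$ up to $\Gamma$, that satisfy
\eqref{maxwell}--\eqref{rad}. The material is {\bf passive} if each of
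$\epsilon$ and $\mu$ is either positive or has positive imaginary part.
\end{definition}

Real parts of either sign are thus allowed for lossy media.

Integral equations for this problem, and for the perfect conductor, meet
three difficulties. They may have spurious resonances. The formula for
the fields may contain a factor $1/\omega$, as it does in M\"uller's
method \cite{Muller}. Finally, when $g\ge1$, the integral operator may
acquire a null space as $\omega\to0$. This {\em topological low-frequency
breakdown} was analyzed in \cite{Cools} for the magnetic field equation
and the Calder\'on preconditioned electric field equation.

The known cures for the third difficulty are of two kinds. The first uses
global information about the surface: integrals over a homology basis
\cite{EGGKO}, harmonic vector fields and the inverse Laplace--Beltrami
operator \cite{EG,EGO}, or quasi-Helmholtz projectors \cite{Andriulli}.
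The second enlarges the system, so that a general density no longer
generates a Maxwell field; see, for example, \cite{GHV,HKR,DPIE,DFIE}.

For single source equations the picture is less complete. Spurious
resonances can be removed by combining sources \cite{Mautz}, and Costabel
and Le Lou\"er \cite{CL}, extending the acoustic theory of Kleinman and
Martin \cite{KM}, obtained equations that are uniquely solvable at all
positive frequencies. Calder\'on preconditioning was introduced in
\cite{Valdes}. The closest work to ours is the recent paper of Zuccotti,
M\"unger, Le, Olyslager and Cools \cite{Zuccotti}, who stabilize a single
source equation at low frequency. As they point out, on multiply connected
surfaces their static operator retains the null space of the magnetic
field equation.

Two questions remain. Is there a single source equation that is free from
all three difficulties, for all passive materials? And is one of the two
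kinds of cure really needed, or could a sufficiently clever composition of
layer potentials do the job?

In the present paper we answer both. In Section \ref{sec:eq} we construct
such an equation. In Section \ref{sec:finite} we show that no fixed
composition of layer potentials and local operators cures topological
breakdown without enlarging the system, for dielectrics or for perfect
conductors. To our knowledge, breakdown had previously been established
only one formulation at a time. Section \ref{sec:cond} shows that the
lower bound is sharp.

\section{The single source integral equation}\label{sec:eq}

For a vector field $\bv$ on $\Gamma$, let $\bv_t$ be its tangential part
and let $\scurl\bv=-\sdiv(\bn\times\bv)$. The tangential fields with
$\sdiv\bv=\scurl\bv=0$ are called {\em harmonic}, and they form a space of
dimension $2g$. The $L^2$ projection onto this space is
\begin{equation}\label{PH}
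P_H\bv=\bv_t-\sgrad\Delta_\Gamma^{-1}\sdiv\bv_t
-\bn\times\sgrad\Delta_\Gamma^{-1}\scurl\bv .
\end{equation}
Applying \eqref{PH} requires neither a basis of harmonic fields nor
knowledge of the genus.

\begin{definition}
Let $\Im k\ge0$. A {\bf $k$-field} in $D$ or $D^+$ is a pair $(\bE,\bH)$
of divergence-free fields, of class $C^{0,\alpha}$ up to $\Gamma$, with
$\nabla\times\bE=ik\bH$ and $\nabla\times\bH=-ik\bE$. A $k$-field in $D^+$
is {\bf outgoing} if it satisfies \eqref{rad}, with $k$ in place of
$\omega$, and has zero flux through each component of $\Gamma$. A pair
$u=(\be,\bh)$ of vector fields on $\Gamma$ is {\bf $k$-admissible} if
\begin{equation}\label{adm}
\scurl\be=ik\,\bn\cdot\bh,\qquad \scurl\bh=-ik\,\bn\cdot\be
\end{equation}
in the sense of distributions, and $\bn\cdot\be$ and $\bn\cdot\bh$ have
mean zero on each component of $\Gamma$.
\end{definition}

Since $D^+$ is connected, each component of $D$ has a connected boundary.
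Hence the traces of $k$-fields in $D$, and of outgoing $k$-fields, are
$k$-admissible. For the same reason, \eqref{interface} forces the
scattered field to be outgoing, even at $\omega=0$.

\begin{definition}
Let $S_k$ be the single layer potential with kernel
$g_k(\bx)=e^{ik|\bx|}/(4\pi|\bx|)$. The {\bf Stratton--Chu potential} of
$u=(\be,\bh)$ is
\begin{equation}\label{SC}
C_ku=\begin{pmatrix}
\nabla\times S_k[\bn\times\be]-\nabla S_k[\bn\cdot\be]+ikS_k[\bn\times\bh]\\
\nabla\times S_k[\bn\times\bh]-\nabla S_k[\bn\cdot\bh]-ikS_k[\bn\times\be]
\end{pmatrix}.
\end{equation}
Its limits on $\Gamma$ from $D^+$ and from $D$ are denoted by $C_k^+u$ and
$C_k^-u$.
\end{definition}

We will use three classical facts \cite[Chapters 2, 4, 5]{CK}.
\begin{itemize}
\item[(P1)] If $u\in C^{0,\alpha}(\Gamma)$, then $C_ku$ is of class
$C^{0,\alpha}$ up to $\Gamma$ from either side, with bounds that are
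locally uniform in $k$, and $C_k^+u-C_k^-u=u$.
\item[(P2)] If $u$ is also $k$-admissible, then $C_ku$ is a $k$-field in
$D$ and an outgoing $k$-field in $D^+$.
\item[(P3)] If $u$ is the trace of a $k$-field $F$ in $D$, then $C_ku=-F$
in $D$ and $C_ku=0$ in $D^+$. If $u$ is the trace of an outgoing
$k$-field, then $C_ku=0$ in $D$.
\end{itemize}

Assume from now on that $\epsilon,\mu\in\mathbb C\setminus\{0,-1\}$.
Choose square roots $p$ of $\epsilon$ and $q$ of $\mu$ with
$\Im(pq)\ge0$, and set $k=\omega pq$. Then \eqref{maxwell} says that
$(p\bE,q\bH)$ is a $k$-field. Choose also a cube root $\zeta$ with
\begin{equation}\label{zeta}
\zeta^3=-\frac{q+q^{-1}}{p+p^{-1}},\qquad |\arg\zeta|\le\frac\pi3 .
\end{equation}
The unknown is a field $\bj$ in the space $X=C^{0,\alpha}_t(\Gamma)$ of
tangential H\"older fields. From it we form
\begin{equation}\label{vab}
\bv=G\bj:=4\,(S_0S_0\bj)_t,\qquad a=-\sdiv\bv,\qquad b=-\scurl\bv,\qquad
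\by=\omega\bv+P_H\bv,
\end{equation}
where $S_0$ acts on Cartesian components, and then the pair
\begin{equation}\label{U}
U_\omega\bj=\begin{pmatrix}
\zeta^3\,\sgrad a+\zeta\,\by+i\zeta^2a\,\bn\\
\sgrad b-\zeta^2\,\bn\times\by+i\zeta b\,\bn
\end{pmatrix}.
\end{equation}
This pair is $\omega$-admissible, because $\sdiv\by=-\omega a$ and
$\scurl\by=-\omega b$, and because $a$ and $b$ are surface divergences.

\begin{remark}
Like the generalized Debye representation \cite{EG,EGO}, the ansatz
\eqref{U} satisfies the continuity equations without division by $\omega$
and keeps the harmonic part at full strength. The regularizer $S_0^2$ is
due to Kress \cite{Kress}. The cube root serves two purposes: $\zeta^3$
equalizes the electric and magnetic parts of the principal symbol, while
$\Re\zeta>0$ makes the ansatz dissipative.
\end{remark}

\begin{thm}\label{thm:rep}
For every $\omega\ge0$, the map $\bj\mapsto C_\omega U_\omega\bj$ is a
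bijection from $X$ onto the outgoing $\omega$-fields.
\end{thm}

\begin{proof}
See Appendix \ref{app:eq}.
\end{proof}

As in other single source methods, we obtain an equation by requiring the
transmitted boundary values to be those of an interior field. Let
\[
N(\be,\bh)=\big(p\,\be_t+p^{-1}(\bn\cdot\be)\bn,\ \
q\,\bh_t+q^{-1}(\bn\cdot\bh)\bn\big),\qquad
Z(\be,\bh)=\be_t-\bn\times\bh,
\]
and define
\begin{equation}\label{ABW}
W_\omega=C_\omega^+U_\omega,\qquad
B_\omega=-\frac{4}{q+q^{-1}}\,Z\,C_k^+N,\qquad
A_\omega=B_\omega W_\omega .
\end{equation}
We write $u^{in}$ for the trace of the incoming field.

\begin{thm}\label{thm:eq}
Let $\omega\ge0$ and $\epsilon,\mu\in\mathbb C\setminus\{0,-1\}$. Then
$A_\omega-I$ is compact on $X$. The solutions of
\begin{equation}\label{SSIE}
A_\omega\bj=-B_\omega u^{in}
\end{equation}
are in one-to-one correspondence with the solutions of the Maxwell
transmission problem, through
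\begin{equation}\label{fields}
(\bE_0,\bH_0)=C_\omega U_\omega\bj\ \text{ in }D^+,\qquad
(p\bE,q\bH)=-C_kN\big(W_\omega\bj+u^{in}\big)\ \text{ in }D .
\end{equation}
In particular, $A_\omega$ is invertible exactly when the homogeneous
transmission problem has only the zero solution.
\end{thm}

\begin{proof}
See Appendix \ref{app:eq}.
\end{proof}

\begin{thm}\label{thm:stab}
Let $(\epsilon,\mu)$ range over a compact set of passive materials, let
$\omega\in[0,\omega_{\max}]$, and let $Q$ be a closed ball containing
$\overline D$. Then $A_\omega$ is invertible, and there is a constant $C$,
independent of $\omega$, $\epsilon$ and $\mu$, such that
\[
\|A_\omega\|+\|A_\omega^{-1}\|\le C,
\]
\[
\|(\bE_0,\bH_0)\|_{C^{0,\alpha}(Q\setminus D)}
+\|(\bE,\bH)\|_{C^{0,\alpha}(\overline D)}
\le C\,\|u^{in}\|_{C^{0,\alpha}(\Gamma)} .
\]
\end{thm}

\begin{proof}
See Appendix \ref{app:eq}.
\end{proof}

One solve thus gives both the electric and the magnetic field, on any
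obstacle. No formula above involves division by $\omega$, and no incoming
vector potential is needed.

\section{Formulations of finite order}\label{sec:finite}

Every ingredient of \eqref{SSIE} other than $P_H$ is a layer potential or
a local operator. To ask whether $P_H$ can be dispensed with, we need a
notion that covers all compositions of such operators. In this section,
``all obstacles'' may be read throughout as ``all connected obstacles''.

\begin{definition}
A {\bf rule} $T$ assigns to every obstacle $D$ a linear operator $T^D$
between spaces of scalar- or vector-valued distributions on $\partial D$.
It is {\bf elementary} if, for every open set $V\subset\bbR^3$,
\begin{equation}\label{elem}
D\cap V=D'\cap V\ \text{ and }\ \operatorname{supp}\varphi\subset V
\quad\Longrightarrow\quad T^D\varphi=T^{D'}\varphi\ \text{ in }V .
\end{equation}
It has {\bf order} at most $r$ if it is a finite sum of products of at
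most $r$ elementary rules. A family $T_\omega$, $0<\omega\le1$, has
{\bf finite order} if one $r$ serves for all $\omega$.
\end{definition}

The set $V$ need not be connected. Boundary values of layer potentials and
of their derivatives are elementary, whatever the kernel or wavenumber. So
are surface differential operators, integration over $\Gamma$, and
multiplication by functions of position, normal and curvature. Calder\'on
products and regularized combined source representations therefore have
finite order. The dependence on $\omega$ may be arbitrary.

We measure densities, boundary pairs and right-hand sides in three fixed
H\"older or Sobolev norms, each written $\|\cdot\|$. A family $T_\omega$
is {\em bounded} on a class of inputs if, for every obstacle,
$\|T_\omega\varphi\|\le C\|\varphi\|$ on that class. The constant $C$ may
depend on the obstacle but not on $\omega$.

\begin{definition}
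A {\bf stable representation} is a family $W_\omega\varphi=(\be,\bh)$
whose values are $\omega$-admissible for all obstacles and all densities,
and for which $\varphi\mapsto\be$ is bounded. A {\bf stable test} is a
family $B_\omega$ that is bounded on the $\omega$-admissible pairs with
$P_H\be=P_H\bh=0$.
\end{definition}

The density may have any number of components. The first definition holds
if every density generates a Maxwell field whose electric part does not
blow up as $\omega\to0$. The second asks only that bounded data without
circulation give a bounded right-hand side.

\begin{thm}\label{thm:obstruction}
\leavevmode
\begin{itemize}
\item[(i)] If $W_\omega\varphi=(\be,\bh)$ is a stable representation of
finite order, then on every obstacle
$\|P_H\bh\|\le C\omega\|\varphi\|$.
\item[(ii)] A stable test of finite order is bounded on all
$\omega$-admissible pairs.
\end{itemize}
\end{thm}

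\begin{proof}
See Appendix \ref{app:finite}.
\end{proof}

In words, a representation of finite order can drive only a current of
size $\omega$ around a handle, and a test of finite order cannot make up
the lost factor. The idea behind the proof is that of Minsky and Papert
\cite{MP}, who showed that a perceptron of finite order cannot recognize
connectedness. A handle can be cut in more places than the rule can
inspect at once.

\begin{thm}\label{thm:breakdown}
Let $D$ be any obstacle with $g\ge1$, and let $B_\omega$ be a stable test
of finite order. The following hold for all sufficiently small $\omega>0$.
\begin{itemize}
\item[(a)] {\rm(Indirect formulations.)} Let $W_\omega$ be a stable
representation of finite order whose range contains every smooth trace of
an outgoing $\omega$-field. Then there are densities $\varphi_\omega\ne0$,
with $W_\omega\varphi_\omega=(\be,\bh)$, such that
\begin{equation}\label{lower}
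\|B_\omega W_\omega\varphi_\omega\|\le C\omega\|\varphi_\omega\|,\qquad
\|\bn\times\be\|\le C\omega^2\|\varphi_\omega\| .
\end{equation}
\item[(b)] {\rm(Direct formulations for the perfect conductor.)} There is
a smooth tangential current $\bJ\ne0$, independent of $\omega$, with
$\sdiv\bJ=0$ and
\[
\|B_\omega C_\omega^-(0,\bJ\times\bn)\|\le C\omega .
\]
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:cut} below, there is a smooth closed curve
$\Lambda\subset D$ that has linking number $\pm1$ with a cycle $\gamma$ on
$\Gamma$. Put
\[
\bA_\omega(\bx)=\oint_\Lambda g_\omega(\bx-\bx')\,d\bx',\qquad
u_\omega=(\be,\bh)=\big(i\omega\bA_\omega,\ \nabla\times\bA_\omega\big)\big|_\Gamma .
\]
This is the trace of an outgoing $\omega$-field, and it is smooth in
$(\omega,\bx)\in[0,1]\times\Gamma$. At $\omega=0$ we have $\scurl\bh=0$,
and $\oint_\gamma\bh\cdot d\bx=\pm1$ by Amp\`ere's law. Hence
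$P_H\bh\ne0$, and $\|P_H\bh\|\ge c>0$ for small $\omega$. Choose
$\varphi_\omega$ with $W_\omega\varphi_\omega=u_\omega$. Theorem
\ref{thm:obstruction} gives $\|\varphi_\omega\|\ge c'/\omega$ and
$\|B_\omega u_\omega\|\le C$. Since $\be=O(\omega)$, \eqref{lower}
follows.

For (b), subtract from $\nabla\times\bA_0$ the gradient of the decaying
harmonic function in $D^+$ that has the same normal component on $\Gamma$.
The resulting field $\bH$ is tangential on $\Gamma$ and still has
circulation $\pm1$. Let $\bJ=\bn\times\bH$ and
$u=(0,\bH|_\Gamma)=(0,\bJ\times\bn)$. This pair is $\omega$-admissible for
every $\omega$, so $C_\omega^-u$ is $\omega$-admissible by (P2). By (P3),
$C_0^-u=0$. As $u$ is smooth, $C_\omega^-u=O(\omega)$ in every norm, and
Theorem \ref{thm:obstruction}(ii) applies.
\end{proof}

The first bound in \eqref{lower} does not depend on which boundary or
interface condition $B_\omega$ encodes. It shows that the inverse of
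$B_\omega W_\omega$, if it exists, has norm at least $c/\omega$. The second
gives the lower bound $c/\omega^2$ for the conductor equation
$\bn\times\be={\bf f}$.

To interpret (b), recall that the total field on a conductor has trace
$u=(\rho\bn,\bJ\times\bn)$ and satisfies $C_\omega^-u=-u^{in}$. Direct
formulations, with or without the charge $\rho$ as a separate unknown, come
from applying a test to this identity. All those with a stable test of
finite order break down.

\begin{remark}
The cures listed in the introduction escape the theorem in different ways.
Homology bases and Hodge or quasi-Helmholtz projectors are not of finite
order. The enlarged systems give up admissibility. M\"uller's
representation is not bounded.
\end{remark}

\section{Condition number analysis}\label{sec:cond}

We now show that the hypotheses of Theorem \ref{thm:breakdown}(a) can be
met, and that the rate $1/\omega$ cannot be improved. Let
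$U_\omega^\flat$, $W_\omega^\flat$ and $A_\omega^\flat$ be defined as in
Section \ref{sec:eq}, but with $\by=\omega\bv$ in \eqref{vab}. In the
$C^{0,\alpha}$ norms, $W_\omega^\flat$ is a stable representation of
finite order, and the operator $B_\omega$ of \eqref{ABW} is a stable test
of finite order.

\begin{thm}\label{thm:sharp}
Fix a passive material. For $\omega>0$, the operator $A_\omega^\flat$ is
of the second kind and invertible, $W_\omega^\flat$ has the same range as
$W_\omega$, and
\begin{equation}\label{flatinv}
(A_\omega^\flat)^{-1}=\big(I+\omega^{-1}G^{-1}P_HG\big)A_\omega^{-1}.
\end{equation}
As $\omega\to0$, the condition number of $A_\omega^\flat$ stays bounded if
$g=0$ and is of exact order $1/\omega$ if $g\ge1$.
\end{thm}

\begin{proof}
The operator $G:X\to C_t^{2,\alpha}(\Gamma)$ is an isomorphism (Lemma
\ref{lem:principal}). Replacing $\bv$ by $\bv-(1+\omega)^{-1}P_H\bv$ in
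\eqref{vab} leaves $a$ and $b$ unchanged and turns $\by$ into $\omega\bv$.
Therefore
\[
U_\omega^\flat=U_\omega\big(I-(1+\omega)^{-1}\Pi\big),\qquad
\Pi=G^{-1}P_HG .
\]
Here $\Pi$ is a projection of rank $2g$, and the last factor has inverse
$I+\omega^{-1}\Pi$. The assertions now follow from Theorems \ref{thm:eq}
and \ref{thm:stab}.
\end{proof}

As an illustration of Theorem \ref{thm:eq}, let $\Gamma$ be the unit
sphere and $\omega=0$. For a spherical harmonic $Y_\ell$ with $\ell\ge1$,
the fields $\sgrad Y_\ell$ and $\bn\times\sgrad Y_\ell$ are eigenfunctions
of $\ell(\ell+1)G$, with positive eigenvalues $\gamma_\ell$ and
$\gamma_\ell'$ that tend to $1$. Formula \eqref{static} below shows that
the corresponding eigenvalues of $A_0$ are
\[
\gamma_\ell\,
\frac{4(\ell-i/\zeta)(\epsilon\ell+\ell+1)}{(2\ell+1)^2(\epsilon+1)},
\qquad
\gamma_\ell'\,
\frac{4(\ell-i\zeta)(\mu\ell+\ell+1)}{(2\ell+1)^2(\mu+1)} .
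\]
They cluster at $1$. Since $\Re\zeta>0$, they vanish only when $\epsilon$
or $\mu$ equals $-(\ell+1)/\ell$, that is, at the physical plasmon
resonances of the sphere.

\section{Conclusions}

We have shown that one tangential vector field suffices for a fully robust
formulation of the Maxwell transmission problem. Equation \eqref{SSIE} is
of the second kind, is singular only when the physical problem is, and for
passive materials remains well conditioned down to $\omega=0$ on surfaces
of any genus. We have also shown that its one global ingredient cannot be
replaced by any fixed composition of layer potentials and local operators.
Among stably scaled formulations, the only ways around topological
breakdown are a global computation on the surface or an enlarged system.

The analysis assumes a smooth boundary, a bounded frequency interval and a
compact set of materials. It does not cover edges and corners, the
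eddy-current limit, or the growth of the constants at high frequency. We
have not carried out numerical experiments.

\appendix

\section{Uniqueness for the exterior and transmission problems}
\label{app:uniq}

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Gamma)$,
antilinear in the second slot, and $\|\cdot\|_2$ for its norm. The power
flowing out through $\Gamma$ is
\[
\mathcal P(\be,\bh)=\Re\int_\Gamma\bn\cdot(\be\times\overline\bh)\,ds
=-\Re\langle\be,\bn\times\bh\rangle .
\]

\begin{lemma}\label{lem:ext}
Let $u$ be the trace of an outgoing $k$-field $(\bE,\bH)$. The field
vanishes if $k\ne0$ and $\mathcal P(u)\le0$. For every $k$, it vanishes if
$Zu=0$.
\end{lemma}

\begin{proof}
We have
$\Re\,\nabla\cdot(\bE\times\overline\bH)=-\Im k\,(|\bE|^2+|\bH|^2)$.
Let $k\ne0$. Integrating over $D^+\cap\{|\bx|<R\}$ and expanding
$|\bH\times\hat\bx-\bE|^2$ on the sphere, we obtain
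\[
\lim_{R\to\infty}\Big[\int_{|\bx|=R}\big(|\bH\times\hat\bx|^2+|\bE|^2\big)
+2\,\Im k\int_{D^+\cap\{|\bx|<R\}}\big(|\bE|^2+|\bH|^2\big)\Big]
=2\mathcal P(u).
\]
If $\mathcal P(u)\le0$, the field vanishes. This is immediate when
$\Im k>0$, and it follows from Rellich's lemma \cite{CK} when $k$ is real.

If $Zu=0$, then $\mathcal P(u)=-\|\be_t\|_2^2$, which settles the case
$k\ne0$. For $k=0$, the divergence theorem and \eqref{rad} give
$\mathcal P(u)=0$, so $\be_t=\bh_t=0$. Extended by zero to $D$, the field
$\bE$ is then curl-free in $\bbR^3$. Thus $\bE=\nabla\Phi$, where
$\Phi=O(|\bx|^{-1})$ is constant on each component of $\Gamma$. The fluxes
vanish, so
$\int_{D^+}|\bE|^2=-\int_\Gamma\overline\Phi\,\bn\cdot\bE\,ds=0$. The same
argument applies to $\bH$.
\end{proof}

For $\omega>0$ the next lemma is known; see \cite[Appendix A]{DFIE}. We
include the short proof.

\begin{lemma}\label{lem:trans}
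For a passive material and any $\omega\ge0$, the homogeneous Maxwell
transmission problem has only the zero solution.
\end{lemma}

\begin{proof}
Let $\omega>0$. The tangential traces from the two sides agree, so the
trace $u$ of $(\bE_0,\bH_0)$ satisfies
\[
\mathcal P(u)=-\omega\int_D\big(\Im\epsilon\,|\bE|^2+\Im\mu\,|\bH|^2\big)\le0 .
\]
The exterior field vanishes by Lemma \ref{lem:ext}. The interior field
then has zero trace, and it vanishes by (P3).

Let $\omega=0$. The field equal to $\bE$ in $D$ and to $\bE_0$ in $D^+$ is
curl-free in $\bbR^3$, hence the gradient of a function that is
$O(|\bx|^{-1})$. Green's identity and \eqref{interface} give
$\int_{D^+}|\bE_0|^2+\epsilon\int_D|\bE|^2=0$. Since
$\epsilon\notin(-\infty,0]$, both integrals vanish. The magnetic field is
treated in the same way.
\end{proof}

\section{Proofs of Theorems \ref{thm:rep}, \ref{thm:eq} and \ref{thm:stab}}
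\label{app:eq}

We write $\equiv$ for equality up to a compact operator applied to $\bj$,
with values in $C^{0,\alpha}(\Gamma)$. Let
$P=\sgrad\Delta_\Gamma^{-1}\sdiv$ be the projection of $X$ onto gradients.
We use the standard facts that, on a smooth closed surface, $S_0$ is a
pseudodifferential operator with principal symbol $1/(2|\xi|)$, and that
an operator of order $m$ maps $C^{s+m}$ to $C^s$ when $s$ and $s+m$ are
positive and not integers \cite{Taylor}.

\begin{lemma}\label{lem:principal}
The operator $G:X\to C_t^{2,\alpha}(\Gamma)$ is an isomorphism, and
\[
ZW_\omega\bj\equiv\tfrac12\big(\zeta^3P-(I-P)\big)\bj,\qquad
A_\omega\bj\equiv\bj .
\]
The operators $U_\omega$, $W_\omega$, $B_\omega$ and $A_\omega$ depend
norm-continuously on $(\omega,p,q,\zeta)$.
\end{lemma}

\begin{proof}
The operator $G$ is formally self-adjoint, with principal symbol
$|\xi|^{-2}I$, so it is Fredholm of index zero. It is injective, because
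$\langle G\bj,\bj\rangle=4\|S_0\bj\|_2^2$ and $S_0$ is injective. The field
$\sgrad a+\bn\times\sgrad b$ is the positive Hodge Laplacian of
$\bv=G\bj$. Hence
\begin{equation}\label{hodge}
\sgrad a+\bn\times\sgrad b\equiv\bj,\qquad
\sgrad a\equiv P\bj,\qquad \bn\times\sgrad b\equiv(I-P)\bj .
\end{equation}
Since $a$, $b$ and $\by$ are bounded in $C^{1,\alpha}$ by the norm of
$\bj$, we have $U_\omega\bj\equiv(\zeta^3\sgrad a,\sgrad b)$.

The kernels of $C_k^+-C_0^+$ are built from $kg_k$ and $\nabla(g_k-g_0)$.
They are weakly singular and entire in $k$. This difference is therefore
compact on $C^{0,\alpha}(\Gamma)$ and continuous in $k$
\cite[Chapter 2]{CK}. This proves the last assertion, and it allows us to
replace $C_\omega^+$ and $C_k^+$ by $C_0^+$.

The static potential $C_0$ acts on $\be$ and $\bh$ separately. Let
$\mathcal D$ be the harmonic double layer potential. The identity
$\nabla\times S_0[\bn\times\sgrad f]=\nabla\mathcal Df$ shows that, on each
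member of the pair,
\begin{equation}\label{static}
C_0(\sgrad f+\sigma\bn)=\nabla(\mathcal Df-S_0\sigma).
\end{equation}
The exterior trace of $\mathcal Df$ is $(\frac12+K)f$, where $K$ is compact
on $C^{1,\alpha}(\Gamma)$. It follows that
$ZW_\omega\bj\equiv\frac12(\zeta^3\sgrad a-\bn\times\sgrad b)$, which is
the first formula.

The normal derivative $Tf$ of $\mathcal Df$ satisfies Calder\'on's identity
$S_0T=K^2-\frac14$. By \eqref{static}, the electric component of
$C_0^+NC_0^+(\sgrad f,0)$ has tangential part
\[
\sgrad\Big[p\big(\tfrac12+K\big)^2f+p^{-1}\big(\tfrac14-K^2\big)f\Big].
\]
Up to a compact term, this is $\frac14(p+p^{-1})\sgrad f$. The magnetic
component behaves in the same way, with $q$ in place of $p$. Using
\eqref{zeta} and \eqref{hodge}, we find
\[
ZC_k^+NW_\omega\bj\equiv
\frac{p+p^{-1}}4\,\zeta^3\,\sgrad a-\frac{q+q^{-1}}4\,\bn\times\sgrad b
\equiv-\frac{q+q^{-1}}4\,\bj .\qedhere
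\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
The field $C_\omega U_\omega\bj$ is outgoing by (P2). Suppose that it
vanishes in $D^+$. As usual with combined sources, we examine the same
potential on the other side of $\Gamma$. By (P1),
$(\widetilde\bE,\widetilde\bH)=-C_\omega U_\omega\bj$ is an $\omega$-field
in $D$ with trace $(\be,\bh)=U_\omega\bj$. As $\omega$ is real, the
divergence theorem gives $\mathcal P(\be,\bh)=0$. On the other hand,
\[
\bn\times\bh=\bn\times\sgrad b+\zeta^2\by,\qquad
\langle\sgrad a,\by\rangle=\omega\|a\|_2^2,\qquad
\langle\by,\bn\times\sgrad b\rangle=\omega\|b\|_2^2,
\]
and $\sgrad a$ is orthogonal to $\bn\times\sgrad b$. Therefore
\[
0=\Re\langle\be,\bn\times\bh\rangle
=\Re\zeta\,\Big(\omega|\zeta|^4\|a\|_2^2+\omega\|b\|_2^2
+|\zeta|^2\|\by\|_2^2\Big).
\]
Thus $\by=(\omega+P_H)\bv=0$. If $\omega>0$, this gives $\bv=0$.

If $\omega=0$, it gives $P_H\bv=0$, so that
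$\be=\zeta^3\sgrad a+i\zeta^2a\bn$. Let $\Phi$ be the harmonic function in
$D$ with boundary values $\zeta^3a$. Extended by zero, the field
$\widetilde\bE-\nabla\Phi$ is curl-free in $\bbR^3$. Its potential is
constant on the connected set $D^+$ and harmonic in $D$, so the field is
zero. Consequently
\[
\int_D|\nabla\Phi|^2=\int_\Gamma\overline\Phi\,\bn\cdot\be\,ds
=i\,\overline\zeta\,|\zeta|^4\|a\|_2^2 .
\]
Taking imaginary parts, we get $a=0$. The same argument for
$\widetilde\bH$ shows that $i\zeta\|b\|_2^2$ is real, so $b=0$. Then $\bv$
is harmonic, and $\bv=P_H\bv=0$. In either case $\bj=G^{-1}\bv=0$.

Together with Lemma \ref{lem:ext}, this shows that $ZW_\omega$ is injective
on $X$. By Lemma \ref{lem:principal} it is a compact perturbation of an
invertible operator, so it is onto. Given an outgoing field with trace
$u$, solve $ZW_\omega\bj=Zu$. By Lemma \ref{lem:ext}, the field equals
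$C_\omega U_\omega\bj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Compactness of $A_\omega-I$ is part of Lemma \ref{lem:principal}. Let
$(\bE_0,\bH_0)=C_\omega U_\omega\bj$ and $u=N(W_\omega\bj+u^{in})$. Because
$k=\omega pq$, the map $N$ takes $\omega$-admissible pairs to
$k$-admissible pairs. The conditions \eqref{interface} say exactly that
$u$ is the trace of $(p\bE,q\bH)$, and \eqref{SSIE} says that $ZC_k^+u=0$.

If \eqref{SSIE} holds, then $C_ku=0$ in $D^+$ by (P2) and Lemma
\ref{lem:ext}. By (P1), $-C_ku$ is a $k$-field in $D$ with trace $u$, so
\eqref{fields} solves the transmission problem.

Conversely, take a solution of the transmission problem. By Theorem
\ref{thm:rep}, its scattered field is $C_\omega U_\omega\bj$ for exactly
one $\bj$. The corresponding $u$ is the trace of a $k$-field in $D$. Then
(P3) gives both $C_k^+u=0$, which implies \eqref{SSIE}, and the second
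formula in \eqref{fields}. The last statement of the theorem is the
Fredholm alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The permitted parameters $(\omega,p,q,\zeta)$ form a compact set. At each
of its points, $A_\omega$ is invertible by Theorem \ref{thm:eq} and Lemma
\ref{lem:trans}. Since $A_\omega$ is norm-continuous, so is its inverse,
and both are uniformly bounded. The bound on the fields follows from
\eqref{SSIE}, \eqref{fields} and (P1).
\end{proof}

\section{Cutting an obstacle}\label{app:cut}

\begin{definition}
A {\bf family of $m$ switches} on $D$ consists of disjoint compact sets
$K_1,\dots,K_m\subset\bbR^3$ and obstacles $D_I$, indexed by the subsets
$I$ of $\{1,\dots,m\}$, with the following properties. We have
$D_\emptyset=D$, every $D_I$ agrees with $D$ outside $\bigcup_iK_i$, and
$D_I\cap K_i$ depends only on whether $i\in I$. We write
$\Gamma_I=\partial D_I$.
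\end{definition}

\begin{lemma}\label{lem:cut}
Let $D$ be an obstacle and $m\ge1$. Modulo gradients, the smooth
tangential fields on $\Gamma$ with $\scurl\bw=0$ are spanned by finitely
many such fields $\bw$, each of which admits a family of $m$ switches
satisfying:
\begin{itemize}
\item[(1)] the support of $\bw$ is disjoint from $\bigcup_iK_i$;
\item[(2)] for every $I\ne\emptyset$, $\bw$ is the surface gradient of a
smooth function $\theta_I$ on $\Gamma_I$;
\item[(3)] if $D$ is connected, then so is every $D_I$.
\end{itemize}
If $g\ge1$, there is also a smooth closed curve in $D$ that has linking
number $\pm1$ with a cycle on $\Gamma$.
\end{lemma}

\begin{proof}
Let $M$ stand for either of the two compact manifolds $\overline D$ and
$\overline{D^+}\cup\{\infty\}$ into which $\Gamma$ divides $S^3$. By the
Mayer--Vietoris sequence, $H^1(\Gamma;\bbR)$ is the direct sum of their
first cohomology groups. By Alexander duality, each of these has dimension
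$g$.

An integral class on $M$ comes from a smooth map
$\vartheta:M\to\bbR/\mathbb Z$. Choose a value that is regular for both
$\vartheta$ and $\vartheta|_\Gamma$ and is not taken at $\infty$. The class
is represented by $\beta(\vartheta)\,d\vartheta$, where $\beta$ is a bump
of integral one concentrated near this value. This form is a sum of closed
forms, one for each component $\Sigma$ of the level set.

It is therefore enough to consider one connected, two-sided, properly
embedded surface $\Sigma\subset M$. Give it a collar
$\Sigma\times[0,m+2]$, with second coordinate $t$, that meets $\Gamma$ in
$\partial\Sigma\times[0,m+2]$. Its class is represented by $d\theta$,
extended by zero, where $\theta(t)=0$ near $t=0$ and $\theta(t)=1$ for
$t\ge\frac12$. Let $\bw=\sgrad\theta$.

If $\Sigma$ separates its component of $M$, then $d\theta$ is exact and we
discard $\Sigma$. This is always the case when $\Sigma$ is closed, since
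it then separates $S^3$. We may thus assume that
$\partial\Sigma\ne\emptyset$ and that removing the collar does not
disconnect the component. If $g\ge1$, at least one such $\Sigma$ lies in
$\overline D$. Some closed curve in $D$ crosses it exactly once, and this
curve has linking number $\pm1$ with $\partial\Sigma$. This proves the last
assertion.

Choose distinct points $c_1,\dots,c_m\in\partial\Sigma$. Switch $i$ makes
two changes to $M$.
\begin{itemize}
\item It removes the slab $\Sigma\times(i,i+\frac14)$. The new edges are
rounded inside $\Sigma\times[i-\frac18,i+\frac38]$.
\item It attaches a thin solid tube, with rounded feet, from
$(c_i,i+\frac12)$ to $(c_i,m+\frac32)$. The core of the tube is the
segment $\{c_i\}\times[i+\frac12,m+\frac32]$, pushed slightly out of $M$
with its endpoints fixed.
\end{itemize}
If the tubes are thin enough, different switches act in disjoint compact
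sets $K_i$, none of which meets the support of $\bw$. Let $M_I$ be the
result of applying the switches in $I$, and let $D_I$ be the side of
$\partial M_I$ that does not contain $\infty$.

Each piece of the collar that follows a cut is tied by a tube to the far
end of the collar. Hence $M_I$ has as many components as $M$. The
complement of $M$ gains slabs, which are attached to it along
$\partial\Sigma$, and loses thin tubes, which do not disconnect it. It
therefore acquires no new components. Thus $D_I$ has a connected exterior,
and (3) holds.

Finally, let $I\ne\emptyset$ and $i=\min I$. Consider the part of
$\Gamma_I$ made up of the lateral surface of the collar from $t=0$ to the
cut $i$, together with the face that closes it off there. No tube is
attached to this part, so it meets the rest of $\Gamma_I$ only along
$t=0$. Define $\theta_I$ to be $\theta$ on this part and $0$ elsewhere.
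This function is smooth, and its gradient is $\bw$.
\end{proof}

Given a family of switches, choose disjoint open neighborhoods $V_i$ of
the $K_i$, and functions $\chi_i\in C_c^\infty(V_i)$ equal to $1$ near
$K_i$. Put $V_0=\bbR^3\setminus\bigcup_iK_i$ and
$\chi_0=1-\sum_{i\ge1}\chi_i$. For a density $\varphi$ on $\Gamma$, let
\[
\varphi_I=\sum_{i\in\{0,\dots,m\}\setminus I}\chi_i\varphi .
\]
This is supported where $\Gamma_I$ coincides with $\Gamma$. It is
therefore a density on $\Gamma_I$, and $\|\varphi_I\|\le C\|\varphi\|$.

\begin{lemma}\label{lem:alt}
If $T$ has order at most $r$ and $m\ge r+2$, then for each
$l\in\{0,\dots,m\}$,
\begin{equation}\label{alt}
\sum_{I\subset\{1,\dots,m\}\setminus\{l\}}(-1)^{|I|}\,
\chi_l\,T^{D_I}\varphi_I=0 .
\end{equation}
\end{lemma}

\begin{proof}
All the surfaces in \eqref{alt} coincide in $V_l$, so the sum makes sense.
The identity is elementary, so we may assume that $T=T_r\cdots T_1$ with
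elementary factors. Insert $\sum_i\chi_i=1$ between consecutive factors.
Then $\chi_lT^{D_I}\varphi_I$ is the sum, over
$i_1,\dots,i_r\in\{0,\dots,m\}$, of the terms
\[
\mathbf 1_{\{i_1\notin I\}}\;
\chi_l\,T_r^{D_I}\chi_{i_r}\cdots\chi_{i_2}T_1^{D_I}\chi_{i_1}\varphi .
\]
Fix $i_1,\dots,i_r$. Since $m\ge r+2$, there is an index
$i\in\{1,\dots,m\}$ different from $l,i_1,\dots,i_r$. Adding $i$ to $I$, or
removing it, does not change $D_I$ in
$V_l\cup V_{i_1}\cup\dots\cup V_{i_r}$. Applying \eqref{elem} to one factor
at a time, we see that it does not change the term. It does change the
sign $(-1)^{|I|}$, so the terms cancel in pairs.
\end{proof}

\section{Proof of Theorem \ref{thm:obstruction}}\label{app:finite}

\begin{proof}
Let $r$ bound the order of the family in question, and apply Lemma
\ref{lem:cut} with $m=r+2$. For each of the resulting fields $\bw$, take
the sets $V_1,\dots,V_m$ disjoint from its support. Only finitely many
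obstacles occur, and none of them depends on $\omega$.

(i) For an $\omega$-admissible pair and a smooth function $f$ on any of
these surfaces, \eqref{adm} gives
\begin{equation}\label{parts}
\int\bh\cdot(\bn\times\sgrad f)\,ds=\int f\,\sdiv(\bn\times\bh)\,ds
=i\omega\int f\,\bn\cdot\be\,ds .
\end{equation}
Write $(\be_I,\bh_I)=W_\omega^{D_I}\varphi_I$. Take $l=0$ in \eqref{alt}
and pair the magnetic component with $\bn\times\bw$, noting that
$\chi_0=1$ on the support of $\bw$. By property (2) of Lemma \ref{lem:cut}
and \eqref{parts},
\[
\int_\Gamma\bh\cdot(\bn\times\bw)\,ds
=-\sum_{I\ne\emptyset}(-1)^{|I|}\int_{\Gamma_I}\bh_I\cdot(\bn\times\bw)\,ds
=-i\omega\sum_{I\ne\emptyset}(-1)^{|I|}
\int_{\Gamma_I}\theta_I\,\bn\cdot\be_I\,ds .
\]
The representation is stable on each $D_I$, so the right-hand side is at
most $C\omega\|\varphi\|$ in modulus. By \eqref{parts} on $\Gamma$, the
same bound holds when $\bw$ is replaced by a fixed smooth gradient. Every
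harmonic field has the form $\bn\times\bw'$ with $\bw'$ harmonic, and
$\bw'$ is a combination of the fields $\bw$ and a smooth gradient. Hence
the pairing of $\bh$ with each member of a basis of harmonic fields is
$O(\omega\|\varphi\|)$, which proves (i).

(ii) Let $u=(\bw,0)$ or $u=(0,\bw)$, so that $u_I=u$ for all $I$. For
$I\ne\emptyset$, $u$ is a pair of gradients on $\Gamma_I$. It is then
$\omega$-admissible for every $\omega$ and has no harmonic part, so
$\|B_\omega^{D_I}u\|\le C$. By \eqref{alt}, each $\chi_lB_\omega^Du$ is a
signed sum of the terms $\chi_lB_\omega^{D_I}u$ with $I\ne\emptyset$.
Summing over $l$, we get $\|B_\omega^Du\|\le C$.

The same bound holds by hypothesis for any fixed pair of smooth gradients
on $\Gamma$. Thus $B_\omega^D$ is uniformly bounded on the
finite-dimensional space of pairs of harmonic fields. An arbitrary
$\omega$-admissible pair is the sum of $(P_H\be,P_H\bh)$ and an
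$\omega$-admissible pair with no harmonic part. Since $P_H$ is bounded in
every H\"older or Sobolev norm, (ii) follows.
\end{proof}

\end{document}
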